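\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\kzerox}{k_0\langle X\rangle}
\newcommand{\konex}{k_1\langle X\rangle}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Over an infinite field of characteristic $p>3$ there are infinitely many limit varieties of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1999, Belov, Grishin and Shchigolev showed that a variety of associative algebras over a field of positive characteristic need not be finitely based. Every such variety contains a limit variety, that is, one which is not finitely based although all of its proper subvarieties are. The limit varieties are thus exactly the obstructions to the Specht property, and one would like to know how many there are.

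We prove that a field $k$ of characteristic $p>3$ admits at least $|k|$ limit varieties. Starting from the central polynomials of the Grassmann algebra, we construct nil algebras $A_\lambda$, $\lambda\in k$, such that none of the varieties they generate is Specht, while the intersection of any two of these varieties is Specht. If $k$ is infinite, it follows that the Specht property cannot be characterized by finitely many forbidden subvarieties.
\end{abstract}

\section{Introduction and preliminaries}

Let $k$ be a field of characteristic $p$, and let $X=\{x_i\mid i\ge1\}$. We write $F=\kzerox$ for the free associative algebra on $X$ and $\konex$ for its unitary counterpart. Algebras and varieties are associative and are not required to be unitary. A $T$-space is a subspace of $F$ that is stable under all endomorphisms, and a $T$-ideal is a $T$-space that is also an ideal. The $T$-ideal generated by a set $H$ is written $H^T$, and it is \emph{finitely based} if $H$ can be taken finite. The identities of an algebra $A$ form the $T$-ideal $T(A)$.

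A variety is \emph{Specht} if every $T$-ideal containing its identities is finitely based. A \emph{limit $T$-ideal} is a $T$-ideal that is maximal among those that are not finitely based, and the variety that it defines is a \emph{limit variety}. By Zorn's lemma, a variety is Specht if and only if it contains no limit variety. Limit $T$-spaces are defined in the same way.

In 1987, Kemer \cite{Ke} proved that all varieties are Specht in characteristic zero. In 1999, Belov \cite{Be}, Grishin \cite{Gr} and Shchigolev \cite{Sh1} showed that this fails in positive characteristic; see \cite{Dr} for a survey. In odd characteristic, a basic source of examples is the sequence
\[
 w_m=\prod_{i=1}^m[x_{2i-1},x_{2i}]\,x_{2i-1}^{p-1}x_{2i}^{p-1},\qquad m\ge1,
\]
which generates a $T$-space with no finite basis \cite{Sh2}. Bekh-Ochir and Rankin \cite{BR}, and Brand\~ao, Koshlukov, Krasilnikov and da Silva \cite{BKKS}, used this sequence to show that the $T$-space of central polynomials of the Grassmann algebra is not finitely based. In \cite{BKKS} that $T$-space was shown to be a limit $T$-space (in $\konex$, for $k$ infinite), and it was conjectured to be the only one. Gon\c calves, Krasilnikov and Sviridova \cite{GKS} then found an infinite sequence of others.

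The corresponding question for $T$-ideals asks how many minimal obstructions there are to a positive solution of Specht's problem. For groups, there are infinitely many limit varieties \cite{Ne}, and indeed a continuum of them \cite{Ko}. For associative algebras over a fixed field, we know of no published proof that there is more than one.

We shall prove that if $p>3$, then there are at least $|k|$ limit varieties (Theorem \ref{main}). For this we construct algebras $A_\lambda$, $\lambda\in k$, and one finitely based $T$-ideal $J$, with the following properties:
\begin{itemize}
\item the variety generated by $A_\lambda$ is not Specht (Section \ref{s2});
\item $J\subseteq T(A_\lambda)+T(A_\mu)$ whenever $\lambda\ne\mu$ (Section \ref{s3});
\item the variety defined by $J$ is Specht (Section \ref{s4}).
\end{itemize}
The algebras are explicit, but the limit varieties inside their varieties are obtained from Zorn's lemma. The argument does not settle the question in characteristics 2 and 3, and over a finite field it produces only finitely many limit varieties.

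Several of the tools are borrowed. The additivity argument in Section \ref{s2} is that of \cite{BR}, written in terms of differential forms as in \cite{FS}. Repeating a factor $p$ times, so that substitutions cannot multiply it by arbitrary elements, is a device from the known counterexamples to Specht's problem \cite{Be,Sh1,GK}. Lemma \ref{cohen} uses the method of Cohen \cite{Co}, and the substitutions in Lemma \ref{top} come from the ordered surjections of Sam and Snowden \cite{SS}. Both lemmas rest on the following result. A quasi-order is \emph{well} if every infinite sequence has terms $a_i\le a_j$ with $i<j$.

\begin{lemma}[Higman \cite{Hi}]\label{higman}
Let $\Sigma$ be well-quasi-ordered. Put $(a_1,\dots,a_r)\le(b_1,\dots,b_s)$ if there are $i_1<\dots<i_r$ with $a_l\le b_{i_l}$ for all $l$. This is a well-quasi-order on the finite sequences over $\Sigma$.
\end{lemma}

From now on, $p>3$. We write $[a,b,c]=[[a,b],c]$, and put
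\[
 C=\{[x_1,x_2]\}^T,\qquad I=T^{(3)}=\{[x_1,x_2,x_3]\}^T,\qquad E=\konex/I,\qquad E_+=F/I.
\]
The zeroth power of an ideal is the whole unitary algebra. Let
\[
 g(a,b,c)=[a,b,c],\qquad g'(a,b,c,d)=[a,b][c,d]+[a,c][b,d].
\]
A \emph{generator} is $g$ or $g'$ with all of its arguments in $X$. The next lemma collects some standard facts.

\begin{lemma}\label{prelim}
\begin{enumerate}
\item[(i)] Let $f$ be $g$ or $g'$. In each argument,
\[
 f(\dots,uv,\dots)=u\,f(\dots,v,\dots)+f(\dots,u,\dots)\,v+\varepsilon .
\]
If $f=g$, then $\varepsilon$ is $0$ or $\pm g'$ evaluated at $u$, $v$ and the other two arguments. If $f=g'$, then $\varepsilon$ is a sum of products of a commutator and a triple commutator.
\item[(ii)] The generators generate $I$ as an ideal.
\item[(iii)] The elements $x^ec_S=x_1^{e_1}x_2^{e_2}\cdots[x_{j_1},x_{j_2}]\cdots[x_{j_{2s-1}},x_{j_{2s}}]$, where $S=\{j_1<\dots<j_{2s}\}$, form a linear basis of $E$. The $c_S$ are central. The product $c_Sc_{S'}$ is $\pm c_{S\cup S'}$ if $S\cap S'=\emptyset$, and is $0$ otherwise.
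\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $[uv,b]=u[v,b]+[u,b]v$. For example,
\[
 [uv,b,c]=u[v,b,c]+[u,b,c]v-g'(u,b,c,v),
\]
which also shows that $g'\in I$. Part (ii) follows from (i) by induction on the lengths of the arguments. The relations $g=g'=0$ give all of (iii) except for linear independence. For that, map $x_i$ to $t_i$ in the algebra $\Gamma$ of the next section, formed without the relations $t_i^{p^2}=0$. The component of lowest form degree in the image of $x^ec_S$ is $(-2)^st^e\,dt_{j_1}\cdots dt_{j_{2s}}$.
\end{proof}

\section{For $p>3$, the variety generated by $A_\lambda$ is not Specht}\label{s2}

Let $\Omega$ be the algebra of differential forms over $k[t_0,t_1,\dots]/(t_0^{p^2},t_1^{p^2},\dots)$. Let $\Gamma$ be the space of even forms, with the product
\[
 \alpha*\beta=\alpha\beta-d\alpha\,d\beta,
\]
and let $\Gamma_+$ consist of the even forms with zero constant term. Let $Cl$ be the Clifford algebra on anticommuting elements $\xi_1,\dots,\xi_p$ with $\xi_j^2=1$. Let $R$ be the even part of the graded tensor product $\Omega\otimes Cl$, in which the $\xi_j$ anticommute with odd forms. Every element of $R$ commutes with every form. Define $\iota_j\colon\Gamma\to R$ by
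\[
 \iota_j(\alpha)=\alpha+d\alpha\,\xi_j .
\]

\begin{lemma}\label{clifford}
Let $\alpha,\beta\in\Gamma$.
\begin{enumerate}
\item[(i)] We have $\iota_j(\alpha)\iota_j(\beta)=\iota_j(\alpha*\beta)$ and $[\iota_j(\alpha),\iota_j(\beta)]=-2\,d\alpha\,d\beta$. In particular, $\Gamma$ is associative and $I\subseteq T(\Gamma)$. If $i\ne j$, then $\iota_i(\alpha)$ commutes with $\iota_j(\beta)$.
\item[(ii)] Let $i\ne j$, let $\delta=\iota_i(\beta)-\iota_j(\beta)=d\beta\,(\xi_i-\xi_j)$, and let $\rho$ be the transposition $(i\,j)$. Then $\delta\,\iota_l(\alpha)=\iota_{\rho(l)}(\alpha)\,\delta$ for every $l$.
\item[(iii)] Fix $i$ and $j$, possibly equal, and put $\nabla_\alpha(r)=\iota_i(\alpha)r-r\iota_j(\alpha)$ for $r\in R$. Then $\nabla_\beta\nabla_\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $(d\alpha\,\xi_i)(d\beta\,\xi_j)=-d\alpha\,d\beta\,\xi_i\xi_j$. Part (ii) follows from $(\xi_i-\xi_j)\xi_l=-\xi_{\rho(l)}(\xi_i-\xi_j)$. For (iii), we have $\nabla_\alpha(r)=d\alpha\,(\xi_ir-r\xi_j)$, and so
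\[
 \nabla_\beta\nabla_\alpha(r)=-d\beta\,d\alpha\,\bigl(\xi_i(\xi_ir-r\xi_j)+(\xi_ir-r\xi_j)\xi_j\bigr)=0.\qedhere
\]
\end{proof}

\begin{definition}
Let $A$ be the set of upper triangular matrices $r=(r_{ij})_{0\le i,j\le2p}$ over $R$ whose diagonal entries of even index are zero, and for which there are $\omega\in\Gamma_+$ and $\alpha,\beta\in\Gamma$ such that
\[
 r_{2j-1,2j-1}=\iota_j(\omega),\qquad r_{2j-2,2j-1}=\iota_j(\alpha),\qquad r_{2j-1,2j}=\iota_j(\beta)
\]
for $1\le j\le p$. We call $(\omega,\alpha,\beta)$ the \emph{data} of $r$, and $r_{0,2p}$ its \emph{corner}.
\end{definition}

The product of matrices with data $(\omega,\alpha,\beta)$ and $(\omega',\alpha',\beta')$ has data $(\omega*\omega',\alpha*\omega',\omega*\beta')$, so $A$ is an algebra. A matrix supported in the corner annihilates $A$ on both sides.

Every element of $I$ takes strictly upper triangular values in $A$. If $u_1,\dots,u_{2p}\in I$ take values with data $(0,\alpha_i,\beta_i)$, then the value of $u_1\cdots u_{2p}$ is supported in the corner, where it equals
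\begin{equation}\label{corner}
 \prod_{j=1}^p\iota_j(\alpha_{2j-1}*\beta_{2j}).
\end{equation}

Let $Q\subseteq Cl$ be the span of the products $(\xi_i-\xi_j)(\xi_{i'}-\xi_{j'})$ with all indices at most 4. This is where we need $p>3$. The differences $\xi_i-\xi_j$, $i,j\le4$, span the same space as
\[
 v_1=\xi_1+\xi_2-\xi_3-\xi_4,\quad v_2=\xi_1-\xi_2+\xi_3-\xi_4,\quad v_3=\xi_1-\xi_2-\xi_3+\xi_4,
\]
and these three elements anticommute and have square 4. Hence $Q$ is a quaternion algebra with basis $1$, $v_1v_2$, $v_1v_3$, $v_2v_3$. It is defined over the prime field, so we may identify it with $M_2(k)$.

Let $\tau\colon Cl\to k$ take the coefficient of 1 in the usual basis. It vanishes on odd elements, and on $Q$ it is half of the matrix trace.

\begin{definition}
For $\lambda\in k$, let $e_\lambda=\left(\begin{smallmatrix}1&\lambda\\0&0\end{smallmatrix}\right)\in Q$, and define a linear map $\chi_\lambda\colon R\to\Omega$ by
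\[
 \chi_\lambda(\omega\otimes c)=\tau(e_\lambda c)\,\omega .
\]
Let $A_\lambda$ be the quotient of $A$ by the ideal of those matrices that are supported in the corner and whose corner lies in $\ker\chi_\lambda$.
\end{definition}

\begin{lemma}\label{additive}
If $\omega\in\Gamma$ has component $\omega_0$ of form degree zero, then $\omega^{p-1}d\omega-\omega_0^{p-1}d\omega_0$ is exact.
\end{lemma}

\begin{proof}
The polynomial $\psi(u,v)=((u+v)^p-u^p-v^p)/p$ has integer coefficients, and for even forms $u$ and $v$,
\[
 (u+v)^{p-1}d(u+v)-u^{p-1}du-v^{p-1}dv=d\psi(u,v).
\]
Thus $\omega^{p-1}d\omega$ is additive in $\omega$ modulo exact forms. A monomial of positive form degree has square zero, so it contributes nothing.
\end{proof}

\begin{theorem}\label{notspecht}
For each $\lambda\in k$, the variety generated by $A_\lambda$ is not Specht.
\end{theorem}

\begin{proof}
Let $z=[y_1,y_2,y_3]$, where the $y_i$ are variables that do not occur in $w_m$, and put $f_m=zw_mz^{2p-1}$. Evaluate $f_m$ in $A$. Let $\omega_i$ be the first datum of the value of $x_i$, and let $(0,\alpha,\beta)$ be the data of the value of $z$. The first datum of the value of $w_m$ is the closed form
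\[
 \omega=(-2)^m\prod_{i=1}^{2m}\omega_i^{p-1}d\omega_i .
\]
Put $\varphi=\alpha*\beta$. By \eqref{corner}, and since $d\varphi\,d\varphi=0$, the corner of the value of $f_m$ is
\[
 \omega\prod_{j=1}^p(\varphi+d\varphi\,\xi_j)=\omega\Bigl(\varphi^p+\varphi^{p-1}d\varphi\sum_{j=1}^p\xi_j\Bigr).
\]
Its image under $\chi_\lambda$ is $\frac12\omega\varphi^p$. Now $\varphi^p$ is closed and has form degree zero. By Lemma \ref{additive}, $\omega\varphi^p$ is therefore the sum of an exact form and a form of degree $2m$.

It follows that each element of $T(A_\lambda)+\{f_1,\dots,f_{m-1}\}^T$ takes values in the corner of $A_\lambda$, and that their images under $\chi_\lambda$ have exact components of degree $2m$.

On the other hand, give $x_i$ the data $(t_i,0,0)$, give $y_1$ the data $(0,1,1)$, and give $y_2$ and $y_3$ the data $(t_0,0,0)$. Then $\alpha=\beta=t_0^2$, and $f_m$ yields a nonzero multiple of
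\[
 t_0^{4p}\prod_{i=1}^{2m}t_i^{p-1}dt_i .
\]
This monomial is nonzero because $4p<p^2$. It occurs in no exact form, because $d(t_i^p)=0$.

The $T$-ideals $T(A_\lambda)+\{f_1,\dots,f_m\}^T$ therefore increase strictly with $m$, and their union is not finitely based.
\end{proof}

\section{For $\lambda\ne\mu$, $T(A_\lambda)+T(A_\mu)$ contains $J$}\label{s3}

\begin{definition}
Let $n=2p+1$ and $q=p^2n$. Put $h_0=x_1$ and $h_i=z_i[h_{i-1},u_i,v_i]z_i'$, where $z_i,z_i',u_i,v_i$ are new variables. Let
\[
 J=\{x_1^q,\ h_n\}^T+\sum_{j=0}^{2p}I^jCI^{2p-j}.
\]
\end{definition}

The $T$-ideal $J$ is finitely based. Indeed, $I^jCI^{2p-j}$ is generated by products of $2p$ triple commutators and one commutator in distinct variables, with one further variable inserted or not between each two consecutive factors. Since $I\subseteq C$, we also have $I^{2p+1}\subseteq J$.

\begin{lemma}\label{common}
The polynomials $x_1^q$ and $h_n$ are identities of $A$.
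\end{lemma}

\begin{proof}
For $\omega\in\Gamma_+$, the $*$-powers of $\omega$ are its ordinary powers, and $\omega^{p^2}=0$. So the $p^2$-th power of an element of $A$ is strictly upper triangular, and its $q$-th power is zero.

Suppose that $r\in A$ has $r_{ij}=0$ whenever $j-i<s$, and let $z,z',u,v\in A$. The $(i,i+s)$ entry of $z[r,u,v]z'$ depends only on $r_{i,i+s}$ and on the diagonals of the other four matrices. It vanishes if $i$ is even, because $z_{ii}=0$. It vanishes for the same reason if $i+s$ is even. If both are odd, it vanishes by Lemma \ref{clifford}(iii). Applying this $n$ times shows that $h_n$ is an identity.
\end{proof}

Given a homomorphism $F\to A$, we write $\omega_y$ for the first datum of the value of $y\in F$, and $c(f)$ for the corner of the value of $f\in I^{2p}$.

\begin{lemma}\label{action}
Let $f\in I^{2p}$, $y,y'\in F$ and $\gamma\in Q$. There is $f_\gamma\in I^{2p}$ such that, under every homomorphism $F\to A$,
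\[
 c(f_\gamma)=d\omega_y\,d\omega_{y'}\,\gamma\,c(f).
\]
\end{lemma}

\begin{proof}
We first show that for $i\ne j$ there is $f'\in I^{2p}$ with $c(f')=\delta\,c(f)$, where $\delta=d\omega_y\,(\xi_i-\xi_j)$. We may assume that $f=u_1\cdots u_{2p}$ with each $u_l\in I$. With $\rho=(i\,j)$, formula \eqref{corner} and Lemma \ref{clifford} give
\[
 \delta\,c(f)=\prod_{l=1}^p\iota_l(\alpha_{2\rho(l)-1})\cdot\bigl(\iota_i(\omega_y)-\iota_j(\omega_y)\bigr)\cdot\prod_{l=1}^p\iota_l(\beta_{2l}).
\]
Interchange the factors $u_{2i-1}$ and $u_{2j-1}$ of $f$. Let $f^{(l)}$ be obtained from the resulting product by replacing $u_{2l}$ with $yu_{2l}$. Then $f'=f^{(i)}-f^{(j)}$ has the required property.

Apply this first with $y'$ and then with $y$. Up to sign, we obtain the assertion for $\gamma=(\xi_i-\xi_j)(\xi_{i'}-\xi_{j'})$, and these elements span $Q$.
\end{proof}

\begin{theorem}\label{contains}
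If $\lambda\ne\mu$, then $J\subseteq T(A_\lambda)+T(A_\mu)$.
\end{theorem}

\begin{proof}
By Lemma \ref{common}, only the ideals $I^jCI^{2p-j}$ need to be considered. Such an ideal is generated by the elements
\[
 w=u_1\cdots u_j[y,y']u_{j+1}\cdots u_{2p},\qquad u_l\in I,\quad y,y'\in F.
\]
If $j$ is even, then $w\in T(A)$, because the diagonal entries of index $j$ are zero.

Let $j$ be odd, and put $f=u_1\cdots u_{2p}$. By Lemma \ref{clifford}(i),
\[
 c(w)=-2\,d\omega_y\,d\omega_{y'}\,c(f).
\]
The rows $(1,\lambda)$ and $(1,\mu)$ are independent, so there is $\gamma\in Q$ with $e_\lambda\gamma=0$ and $e_\mu\gamma=e_\mu$. For every $r\in R$ we then have $\chi_\lambda(\gamma r)=0$ and $\chi_\mu(\gamma r)=\chi_\mu(r)$. By Lemma \ref{action}, $f_\gamma\in T(A_\lambda)$ and $w+2f_\gamma\in T(A_\mu)$. Hence $w\in T(A_\lambda)+T(A_\mu)$.
\end{proof}

\section{Every $T$-ideal that contains $J$ is finitely based}\label{s4}

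We shall establish the ascending chain condition for $T$-ideals between $J+I^{r+1}$ and $J+I^r$, first for $r<2p$ and then for $r=2p$.

\begin{definition}
Let $\Phi$ be the monoid of strictly increasing maps of the positive integers, acting on $F$ and $E$ by $\pi(x_i)=x_{\pi(i)}$. A \emph{$\Phi$-module} is a left $E$-module with a linear action of $\Phi$ that satisfies two conditions:
\begin{enumerate}
\item[(i)] $\pi(ev)=\pi(e)\pi(v)$ for all $e\in E$ and all $v$;
\item[(ii)] for each $v$ there is $d$ such that $\pi(v)$ depends only on $\pi(1),\dots,\pi(d)$.
\end{enumerate}
Finite generation refers to the joint action of $E$ and $\Phi$. A space with an action of $\Phi$ is \emph{bounded} if it becomes a finitely generated $\Phi$-module when $E_+$ acts as zero.
\end{definition}

Expressions of bounded length in the variables are images under $\Phi$ of finitely many expressions. A space spanned by such expressions is therefore bounded.

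\begin{lemma}\label{cohen}
A finitely generated $\Phi$-module satisfies the ascending chain condition on $\Phi$-submodules. It has a resolution by finitely generated $\Phi$-modules that are free over $E$.
\end{lemma}

\begin{proof}
Let $E^{(d)}$ be the free $E$-module with a basis $\varepsilon_K$ indexed by the $d$-element sets $K$ of positive integers, and let $\pi(\varepsilon_K)=\varepsilon_{\pi(K)}$. A finitely generated $\Phi$-module is a quotient of a finite sum of such modules. Both assertions thus follow from the chain condition for $E^{(d)}$.

Assign to the basis element $x^ec_S\varepsilon_K$ the sequence of triples $(1_{i\in K},1_{i\in S},e_i)$, $i\ge1$. Order basis elements first by total degree, then by declaring those with smaller $|S|$ to be larger, and then by comparing lexicographically the last triples at which they differ. This is a well-order, and it is preserved by $\Phi$.

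By Lemma \ref{prelim}(iii), the product $x^{e'}c_{S'}\cdot x^ec_S\varepsilon_K$ is zero if $S\cap S'\ne\emptyset$. Otherwise its leading term is $\pm x^{e+e'}c_{S\cup S'}\varepsilon_K$. Hence multiplication by $x^{e'}c_{S'}$ takes the leading term of an element to the leading term of the product, provided that it does not annihilate that term.

Now apply Lemma \ref{higman}, comparing triples by equality in the first place and by $\le$ in the other two. In any infinite sequence of basis elements, some later element is the leading term of $x^{e'}c_{S'}\pi(b)$, up to sign, for an earlier element $b$. Here $|S'|$ is even, being a difference of two even numbers.

Given a strictly increasing chain of submodules, we could choose at each step a leading term that is not a leading term of the preceding submodule. The last two paragraphs show that this is impossible.
\end{proof}

In particular, bounded spaces satisfy the chain condition on $\Phi$-stable subspaces, and their $\Phi$-stable subquotients are bounded.

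Let $V$ be the span of $X$, and put $B=I/I^2$ and $S=I/FI=B/E_+B$. Thus $B$ is an $E$-bimodule and $S$ is a right $E$-module. Each $f\in F$ is uniquely a sum $\sum_t x_tf_t$ with $f_t\in\konex$. Sending $f$ to $\sum_t x_t\otimes f_t$ identifies $F/FI$ with $V\otimes E$, and gives an exact sequence of right modules
\begin{equation}\label{syzygy}
 0\to S\to V\otimes E\to E_+\to0 .
\end{equation}

\begin{lemma}\label{tor}
If $M$ is a finitely generated $\Phi$-module, then the kernel of the map $S\otimes_EM\to V\otimes M$ is bounded.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be a resolution of $M$ as in Lemma \ref{cohen}. Tensor it with \eqref{syzygy} and with $0\to E_+\to E\to k\to0$. The two long exact sequences identify the kernel with $H_1(E_+\otimes_EP_\bullet)$, and this in turn with $H_2(k\otimes_EP_\bullet)$. Both identifications commute with $\Phi$. The last space is a subquotient of the bounded space $k\otimes_EP_2$.
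\end{proof}

The algebra $E\otimes E^{\rm op}$ acts on every $E$-bimodule, and is generated by the left and right multiplications $L_e$ and $R_e$. Put $D_e=L_e-R_e$. Let $\fd$ be the two-sided ideal generated by all the products $D_eD_{e'}$, let $\fz=E_+\otimes E_+^{\rm op}$, and let $N=2^n$.

\begin{lemma}\label{transfer}
For $r\ge1$, the ideal $\fz^N\fd^n$ annihilates $(J+I^r)/(J+I^{r+1})$.
\end{lemma}

\begin{proof}
Since $h_n\in J$, the ideal $(\fz\fd)^n$ annihilates this bimodule. It is therefore enough to prove that $\fz^N\fd^n\subseteq(\fz\fd)^n$.

For every $\theta\in E\otimes E^{\rm op}$ we have $[L_e,[L_{e'},\theta]]=0$, that is,
\[
 L_eL_{e'}\theta=L_e\theta L_{e'}+L_{e'}\theta L_e-\theta L_{e'}L_e .
\]
So if $\mathfrak b=E_+\otimes E^{\rm op}$, then $\mathfrak b^2\mathfrak c\subseteq\mathfrak c\mathfrak b$ for every two-sided ideal $\mathfrak c$. By iteration, $\mathfrak b^{2m}\mathfrak c\subseteq\mathfrak c\mathfrak b^m$. The same holds for $E\otimes E_+^{\rm op}$, and hence $\fz^{2m}\mathfrak c\subseteq\mathfrak c\fz^m$. This gives
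\[
 \fz^{2m+1}\fd^{j+1}\subseteq(\fz\fd)\,\fz^m\fd^j ,
\]
and induction on $j$ yields $\fz^{2^j-1}\fd^j\subseteq(\fz\fd)^j$.
\end{proof}

\begin{lemma}\label{lower}
For $1\le r<2p$, the $T$-ideals between $J+I^{r+1}$ and $J+I^r$ satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
For $d=(d_0,\dots,d_r)\in\{0,\dots,N\}^{r+1}$, let
\[
 K_d=F^{d_0}IF^{d_1}I\cdots IF^{d_r}.
\]
Add these $T$-ideals to $J+I^{r+1}$ one at a time, in order of decreasing $\sum_j d_j$. This gives a finite chain that ends at $J+I^r$. It suffices to prove the chain condition in each of its factors, so we fix $d$.

Call the positions $0,\dots,r$ \emph{slots}. Slot $j$ is \emph{large} if $d_j=N$, and \emph{small} otherwise. Put $Y_j=E_+^N$ for a large slot and $Y_j=E_+^{d_j}/E_+^{d_j+1}$ for a small one. Multiplication maps
\begin{equation}\label{tensor}
 Y_0\otimes_EB\otimes_EY_1\otimes_E\cdots\otimes_EB\otimes_EY_r
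\end{equation}
onto the factor belonging to $d$. The copy of $B$ between slots $l-1$ and $l$ will be called the $l$-th \emph{letter}.

Let $W$ be the quotient of $Y_0\otimes_k\dots\otimes_kY_r$ by the span of the elements
\begin{equation}\label{relation}
 \sum_\nu y_0\otimes\dots\otimes y_ie_\nu\otimes\dots\otimes e'_\nu y_j\otimes\dots\otimes y_r ,
\end{equation}
where $i<j$ are large slots and $\sum_\nu e_\nu\otimes e'_\nu\in\fd^n$. Because $\fd^n$ is a two-sided ideal, left and right multiplication in each slot are defined on $W$.

Let $P$ be the quotient of \eqref{tensor} by the relations \eqref{relation}. In other words, $P$ is obtained by tensoring $W$ with the $r$ letters over these multiplications. By Lemma \ref{transfer}, $P$ still maps onto our factor. A $T$-ideal pulls back to a subspace $U\subseteq P$ that is stable under the endomorphisms of $F$ and under multiplication at the two ends. We prove the chain condition for such subspaces.

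We first observe that $W$ is a finitely generated $\Phi$-module under left multiplication in any one large slot $l$. Apply \eqref{relation} with $D_{x_{i_1}}\cdots D_{x_{i_{2n}}}\in\fd^n$ to slot $l$ and another large slot $j$. If slot $j$ holds a monomial of length at least $N+2n$, the relation rewrites the tensor in terms of tensors with fewer variables in slot $j$ and more in slot $l$. So $W$ is spanned by tensors of bounded length outside slot $l$, and the observation follows. By Lemma \ref{prelim}(ii), it remains true after any of the letters that do not use this left multiplication are tensored in.

If there is no large slot, then $P$ is bounded. If slot $0$ is large, then $P$ is a finitely generated $\Phi$-module and $U$ is a submodule. In both cases Lemma \ref{cohen} applies. The case in which slot $r$ is large is symmetric to the second.

Suppose then that slots $0$ and $r$ are small and that some slot is large. Call the $l$-th letter an \emph{entrance} if slot $l-1$ is small and slot $l$ is large. Each maximal run of large slots has a letter at each of its two ends, so the number $s$ of entrances satisfies
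\[
 1\le s\le r/2<p .
\]

For an entrance $l$, let $M_l$ be formed in the same way as $P$, but with the $l$-th letter omitted. By the observation above, $M_l$ is a finitely generated $\Phi$-module under left multiplication in slot $l$. Since $E_+$ annihilates slot $l-1$, we have $P\cong S\otimes_EM_l$. Let $M$ be the direct sum of the $M_l$ over all entrances. The $s$ isomorphisms give a diagonal map and a sum map,
\[
 \Delta\colon P\to S\otimes_EM,\qquad \sigma\colon S\otimes_EM\to P,\qquad \sigma\Delta=s\cdot\mathrm{id}.
\]
For $y\in P$, write the image of $\Delta y$ in $V\otimes M$ as $\sum_t x_t\otimes\partial_ty$. Let $\fm(U)$ be the $E$-submodule of $M$ generated by all the $\partial_ty$ with $y\in U$. It is a $\Phi$-submodule.

Let $B'=\fd^n(BE_+)$, a sub-bimodule of $B$, and let $S'$ be its image in $S$. On $S$ the operator $D_x$ acts as $-R_x$, so $S'\supseteq SE_+^{2n+1}$. We claim that
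\begin{equation}\label{inside}
 \sigma\bigl(S'\otimes\fm(U)\bigr)\subseteq U .
\end{equation}

To see this, take $u\in I$ whose class lies in $B'$, and let $\bar u$ be its class in $S'$. For $\kappa\in k$, consider the endomorphism that sends $x_t$ to $x_t+\kappa u$ and fixes the other variables. It is the identity on $E$, and hence on $W$. It changes each letter by an element of $B'$.

For a letter that is not an entrance, this change is zero in $P$. If the slot on its right is small, the reason is that $B'\subseteq BE_+$. If both adjacent slots are large, the reason is that $B'\subseteq\fd^nB$.

On an entrance, the endomorphism sends the class of $f\in I$ in $S$ to the class of $f+\kappa uf_t$. Its action on $P$ is therefore a polynomial in $\kappa$ of degree at most $s<p$, whose linear coefficient is
\[
 y\mapsto\sigma(\bar u\otimes\partial_ty).
\]
By interpolation over the prime field, this coefficient preserves $U$. As $S'$ is a right submodule of $S$, this proves \eqref{inside}.

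Now let $U_1\subseteq U_2\subseteq\cdots$ be a chain. By Lemma \ref{cohen}, we may assume that all the $\fm(U_i)$ are equal to one finitely generated submodule $\fm$. Let $Z_0\subseteq Z_1$ be the images in $S\otimes_EM$ of $S'\otimes\fm$ and $S\otimes\fm$, and let $Z_2$ be the kernel of $S\otimes_EM\to V\otimes(M/\fm)$.

The quotient $Z_2/Z_1$ is bounded, by Lemma \ref{tor} applied to $M/\fm$. The quotient $Z_1/Z_0$ is also bounded, since it is an image of $(S/SE_+^{2n+1})\otimes_E\fm$. If $y\in U_i$, then $\Delta y\in Z_2$ and $y=s^{-1}\sigma\Delta y$. Together with \eqref{inside}, this gives
\[
 \sigma(Z_0)\subseteq U_i\subseteq\sigma(Z_2).
\]
The $U_i$ are $\Phi$-stable, so the chain terminates.
\end{proof}

When $r=2p$, there may be $p$ entrances, and the last argument fails. This is the situation exploited in Theorem \ref{notspecht}. Modulo $J$, however, the slots have now become commutative.

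\begin{lemma}\label{top}
The $T$-ideals between $J$ and $J+I^{2p}$ satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
By a \emph{word} we mean a formal expression
\[
 b=\mu_0g_1\mu_1\cdots g_{2p}\mu_{2p},
\]
where each $g_j$ is a generator with a specified list of arguments, and each $\mu_j$ is a commutative monomial, possibly 1, with all exponents less than $q$. Since $J$ contains $x_1^q$ and every $I^jCI^{2p-j}$, each word has a well defined image in $(J+I^{2p})/J$. By Lemma \ref{prelim}(ii), these images span. Let $H_m$ be the finite-dimensional space with basis the words in $x_1,\dots,x_m$.

The \emph{type} of a variable in $b$ records the argument places that it occupies in $g_1,\dots,g_{2p}$ and its exponents in $\mu_0,\dots,\mu_{2p}$. The variable is \emph{special} if it occupies at least one argument place. There are finitely many types, and a word in $H_m$ is determined by its sequence of types $(\theta_1,\dots,\theta_m)$.

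Order the types linearly, in such a way that a type with more argument places is larger. Let $\nu(b)$ be the total number of argument places of $b$. Put $b'<b$ if $\nu(b')>\nu(b)$, or if $\nu(b')=\nu(b)$ and the first variable at which the two words differ has smaller type in $b'$.

Let $f\colon\{1,\dots,m'\}\to\{1,\dots,m\}$ be a surjection for which $\min f^{-1}(i)$ increases with $i$. Let $\phi_f$ be the substitution $x_i\mapsto\prod_{f(l)=i}x_l$. Call $f$ \emph{admissible} for $b$ if $f^{-1}(i)$ is a single point whenever $x_i$ is special in $b$. In that case, $\phi_f(b)$ is congruent modulo $J$ to the word $b^f\in H_{m'}$ with types $\theta_{f(l)}$.

We claim that if $f$ is admissible for $b$, and $b'<b$, then $\phi_f(b')$ is congruent to a combination of words less than $b^f$. Expand $\phi_f(b')$ by Lemma \ref{prelim}(i). The error terms either vanish modulo $J$ or increase $\nu$. In each remaining term, every argument place of $b'$ goes to one factor of the product substituted into it, and the other factors move into the adjacent monomials.

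The claim is thus clear if $\nu(b')>\nu(b)$. Otherwise, let $x_i$ be the first variable at which $b'$ and $b$ differ, and let $l_0=\min f^{-1}(i)$. Consider one of the remaining terms. If $l<l_0$, then $f(l)<i$, so $x_{f(l)}$ has the same type in $b'$ as in $b$. That variable is either not special or not split by $\phi_f$, and so $x_l$ has the same type in our term as in $b^f$. As for $x_{l_0}$, either it receives all the argument places of $x_i$ in $b'$, and then it has the type of $x_i$ in $b'$, or it receives fewer of them. In both cases its type is less than $\theta_i$. This proves the claim.

Next, every infinite sequence of words contains a word $b$ and a later word of the form $b^f$, with $f$ admissible for $b$. Indeed, pass to a subsequence in which the same set of types occurs in every word, and mark the first occurrence of each type. By Lemma \ref{higman}, some marked sequence is a subsequence of a later one. Define $f$ on the embedded positions as the inverse of the embedding, and send every other position to the first position of $b$ that has the same type. A special type occurs only once in a word, and first occurrences correspond under the embedding. So $f$ has the required properties.

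Finally, suppose that $U_1\subsetneq U_2\subsetneq\cdots$ are $T$-ideals in the given interval. For each $i$ there are $m_i$ and a word $b_i\in H_{m_i}$ that is the leading word of an element of $H_{m_i}$ representing a member of $U_{i+1}$, but of no element representing a member of $U_i$. Choose $i<j$ with $b_j=b_i^f$. Applying $\phi_f$ and the claim, we find that $b_j$ is the leading word of an element of $H_{m_j}$ representing a member of $U_{i+1}\subseteq U_j$. This is a contradiction.
\end{proof}

\begin{theorem}\label{specht}
The variety defined by $J$ is Specht.
\end{theorem}

\begin{proof}
Consider the chain
\[
 F\supseteq J+I\supseteq J+I^2\supseteq\dots\supseteq J+I^{2p}\supseteq J .
\]
The $T$-ideals in the first interval give $\Phi$-submodules of $E$, so they satisfy the ascending chain condition by Lemma \ref{cohen}. Lemmas \ref{lower} and \ref{top} deal with the other intervals. Hence the $T$-ideals that contain $J$ satisfy the ascending chain condition, and each of them is finitely based modulo $J$. Since $J$ is finitely based, the result follows.
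\end{proof}

\section{For $p>3$, there are at least $|k|$ limit varieties}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p>3$. Then there are at least $|k|$ limit varieties of associative $k$-algebras, all of them satisfying the identity $x^{p^2(2p+1)}=0$. In particular, if $k$ is infinite, there are infinitely many.
\end{theorem}

\begin{proof}
By Theorem \ref{notspecht} and Zorn's lemma, each $T(A_\lambda)$ is contained in a limit $T$-ideal $U_\lambda$. By Lemma \ref{common}, $U_\lambda$ contains $x_1^q$. If $U_\lambda=U_\mu$ for some $\lambda\ne\mu$, then this $T$-ideal contains $J$, by Theorem \ref{contains}. It is then finitely based, by Theorem \ref{specht}, which is a contradiction.
\end{proof}

\begin{corollary}
If $k$ has characteristic $p>3$ and cardinality $2^{\aleph_0}$, then there are exactly $2^{\aleph_0}$ limit varieties of associative $k$-algebras.
\end{corollary}

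\begin{proof}
The space $F$ has countable dimension, so it has at most $|k|^{\aleph_0}=2^{\aleph_0}$ subspaces.
\end{proof}

\begin{corollary}
Let $k$ have characteristic $p>3$. Suppose that $\mathcal L$ is a set of varieties such that a variety is Specht if and only if it contains no member of $\mathcal L$. Then $|\mathcal L|\ge|k|$.
\end{corollary}

\begin{proof}
No member of $\mathcal L$ is Specht. Every limit variety contains a member of $\mathcal L$, and must equal it, since its proper subvarieties are Specht. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
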